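\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}


\begin{document}

\title[Frequency Independence of the Dimension of Sturmian Spectra]{An Elementary Proof of the Almost Sure Frequency Independence of the Dimension of Sturmian Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Damanik and Gorodetski that the Hausdorff dimension and the upper box counting dimension of the spectrum of a Sturmian Hamiltonian are almost everywhere constant in the frequency. The proof uses no band structure or distortion estimates, and it works at every positive coupling.
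\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The Sturmian Hamiltonian with coupling constant $\lambda > 0$, frequency $\alpha \in (0,1) \setminus \Q$, and phase $\omega \in [0,1)$ acts in $\ell^2(\Z)$ by
$$
[H_{\lambda,\alpha,\omega}\psi](n) = \psi(n+1) + \psi(n-1) + \lambda \chi_{[1 - \alpha,1)} (\{n \alpha + \omega\}) \psi(n),
$$
where $\{x\} = x - \lfloor x \rfloor$. Its spectrum $\Sigma_{\lambda,\alpha}$ does not depend on $\omega$ and is a Cantor set of Lebesgue measure zero \cite{BIST89}.

Bellissard conjectured in the 1980's that for each $\lambda > 0$, the Hausdorff dimension of $\Sigma_{\lambda,\alpha}$ takes a single value for almost all $\alpha$; see \cite[Conjecture~1.1]{DG15}. Damanik and Gorodetski \cite{DG15} proved this for $\lambda \ge 24$, together with its analogue for the upper box counting dimension. They showed that both dimensions are invariant under the Gauss map, and then used ergodicity. Their proof of invariance rests on Raymond's hierarchy of spectral bands \cite{R97} and on two substantial results of Liu, Qu and Wen \cite{LQW14}: the bounded covariation of band lengths, and formulas for the dimensions in terms of these lengths. Cao and Qu \cite{CQ25}, again for $\lambda \ge 24$ and again building on \cite{LQW14}, proved that the two almost sure values agree and satisfy a Bowen-type formula. For small $\lambda$, trace map dynamics has given results on the dimension for certain null sets of frequencies \cite{G14, Lu24, Me14}.

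We give a direct proof of the theorem of Damanik and Gorodetski. The size of the coupling plays no role in it, so it also yields Bellissard's conjecture, which to our knowledge was open for $\lambda < 24$.

\begin{theorem}\label{t.main}
Let $\lambda > 0$. Then each of the functions $\alpha \mapsto \dim_\mathrm{H} \Sigma_{\lambda,\alpha}$ and $\alpha \mapsto \dim_\mathrm{B}^+ \Sigma_{\lambda,\alpha}$ is constant on a subset of $(0,1) \setminus \Q$ of full Lebesgue measure.
\end{theorem}

We keep the strategy of Bellissard and of \cite{DG15}, and change the proof of invariance. The transfer matrices for the frequencies $\alpha$ and $1/\alpha$ both come from cocycles over one exchange of two intervals. Each cocycle is given by a pair of matrices. For $\alpha$ the second matrix has trace $2$, and for $1/\alpha$ the first one does. From a generalized eigenfunction we construct, as a product of shears, a bounded conjugacy from a pair of the first kind to a pair of the second kind. Monotonicity of the rotation number then shows that the old energy is a piecewise Lipschitz function of the new one. The spectral theory we quote consists of Schnol's theorem and the basic properties of the integrated density of states.

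Several ingredients have classical models. The pair of matrices comes from \cite{BIST89}, and the trace of its commutator is essentially the Fricke--Vogt invariant. Cocycles of this kind correspond to representations of the fundamental group of a punctured torus; see, for example, \cite{GM26}. In that language our product of shears is an analogue of Thurston's earthquakes \cite{Ke83} and Goldman's twist flows \cite{Go86}. Lemma~\ref{l.shear} is a finite-dimensional Birman--Schwinger argument, and comparison with a monotone family is a standard technique for cocycles; compare \cite{AK15}.

Section~\ref{s.gauss} states the more precise results that we prove, and Section~\ref{s.setup} sets up the cocycles. The conjugacy is constructed in Section~\ref{s.conj}, and the theorems are deduced in Section~\ref{s.proof}. Two remaining questions are recorded in Section~\ref{s.open}.

\section{Lipschitz Coverings and Invariance Under the Gauss Map}\label{s.gauss}

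Let $G(\alpha) = \{1/\alpha\}$ be the Gauss map of $(0,1) \setminus \Q$. By a Lipschitz image of a subset of $\R$ we mean its image under a Lipschitz map $\R \to \R$.

\begin{theorem}\label{t.cover}
Let $\lambda > 0$ and $\alpha \in (0,1) \setminus \Q$. Each of the sets $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ is covered by finitely many Lipschitz images of the other. In particular,
$$
\dim_\mathrm{H} \Sigma_{\lambda,\alpha} = \dim_\mathrm{H} \Sigma_{\lambda,G(\alpha)}, \qquad \dim_\mathrm{B}^+ \Sigma_{\lambda,\alpha} = \dim_\mathrm{B}^+ \Sigma_{\lambda,G(\alpha)}.
$$
\end{theorem}

As in \cite{DG15}, where the case $\lambda \ge 24$ is treated, invariance gives a statement for all ergodic measures.

\begin{theorem}\label{t.main2}
Let $\lambda > 0$, and let $\mu$ be a $G$-ergodic Borel probability measure on $(0,1) \setminus \Q$. Then $\dim_\mathrm{H} \Sigma_{\lambda,\alpha}$ and $\dim_\mathrm{B}^+ \Sigma_{\lambda,\alpha}$ are constant on a set of frequencies of full $\mu$-measure.
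\end{theorem}

\section{Transfer Matrices, Rotation Numbers, and an Interval Exchange}\label{s.setup}

For any real $\lambda$ and any irrational $\alpha > 0$, let $H_{\lambda,\alpha,\omega}$ be the Schr\"odinger operator with potential
$$
V_{\lambda,\alpha,\omega}(n) = \lambda \big\lfloor \{ n \alpha + \omega \} + \alpha \big\rfloor ,
$$
and let $\Sigma_{\lambda,\alpha}$ be its spectrum. This extends the definition in Section~\ref{s.intro}, and
\begin{equation}\label{e.sym}
\Sigma_{\lambda,\alpha} = \lambda \lfloor \alpha \rfloor + \Sigma_{\lambda,\{\alpha\}}, \qquad \Sigma_{-\lambda,\alpha} = - \Sigma_{\lambda,\alpha}.
\end{equation}
The first identity holds because the potentials differ by a constant. The second comes from the substitution $\psi(n) \mapsto (-1)^n \psi(n)$.

We work in the universal cover $\G$ of $\mathrm{SL}(2,\R)$. An element $M \in \G$ is a matrix together with a lift $\theta \mapsto M(\theta)$ of its action on the arguments of nonzero vectors. This lift is an increasing diffeomorphism of $\R$ that commutes with translation by $\pi$. The symbols $Mv$ (for $v \in \R^2$), $\|M\|$, and $\Tr M$ refer to the matrix. For each $a \ge 0$, the set
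$$
\G_a = \Big\{ M \in \G : \|M\| \le e^a, \ \sup_\theta |M(\theta) - \theta| \le a \Big\}
$$
is compact, and $\G_a \G_b \subset \G_{a+b}$.

Write $[u,v] = \det(u,v)$ for $u, v \in \R^2$. For $w \in \R^2$, let $t \mapsto R_{t,w}$ be the one-parameter subgroup of $\G$ given by the shears
$$
R_{t,w} u = u + t [w,u] w .
$$
This flow turns a unit vector $u$ with angular velocity $-[w,u]^2$. We have
\begin{equation}\label{e.shear}
R_{t,w} \in \G_{|t| |w|^2}, \qquad M R_{t,w} M^{-1} = R_{t,Mw} \quad (M \in \G).
\end{equation}
The last identity holds in $\G$ because both sides are one-parameter subgroups with the same matrices. Let $S_0 \in \G$ be the rotation $\theta \mapsto \theta + \pi/2$, let $e_1 = (1,0)^T$, and put $S_E = R_{E,e_1} S_0$ and $U_s = R_{-s,e_1}$. Then $U_s S_E = S_{E-s}$ in $\G$, and as matrices
$$
S_E = \begin{pmatrix} E & -1 \\ 1 & 0 \end{pmatrix}, \qquad U_s = \begin{pmatrix} 1 & -s \\ 0 & 1 \end{pmatrix}.
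$$
The elements of $\G$ with matrix $\pm 1$ are the powers of $Z = S_0^2$.

We quote two standard results. Call $E \in \R$ a generalized eigenvalue of $H$ if $H\psi = E\psi$ has a nonzero polynomially bounded solution, which may be taken real.

\begin{theorem}[Schnol, Berezanskii; see {\cite[Section~7.1]{Ki08}}]\label{t.schnol}
The spectrum of a Schr\"odinger operator in $\ell^2(\Z)$ with bounded real potential is the closure of its set of generalized eigenvalues.
\end{theorem}

\begin{theorem}[see \cite{AS83, DF22, DS83}]\label{t.ids}
The integrated density of states $N$ of the family $\{H_{\lambda,\alpha,\omega}\}_\omega$ is the distribution function of a measure without atoms whose topological support is $\Sigma_{\lambda,\alpha}$. For almost every $\omega$, the potential $V = V_{\lambda,\alpha,\omega}$ satisfies
$$
\lim_{n \to \infty} \frac1n \, S_{E - V(n-1)} \cdots S_{E - V(0)} (\theta) = \pi (1 - N(E)) \quad \text{for all } E, \theta \in \R.
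$$
\end{theorem}

Now fix $\lambda > 0$ and an irrational $\alpha > 0$. Let $I_- = [-1,0)$, $I_+ = [0,\alpha)$, and $I = I_- \cup I_+$. Define $T : I \to I$ by
$$
Tx = x + \alpha \quad (x \in I_-), \qquad Tx = x - 1 \quad (x \in I_+).
$$
This is an irrational rotation of a circle of length $1 + \alpha$, so every orbit visits every subinterval with bounded gaps. Fix an orbit $x_n = T^n x_0$, $n \in \Z$, where $x_0 \in I_- \setminus (\Z + \alpha \Z)$ and the phase $\omega = x_0 + 1$ is as in Theorem~\ref{t.ids}. The \emph{cocycle of a pair} $(A,B) \in \G^2$ is the sequence $M_n$ equal to $A$ if $x_n \in I_-$ and to $B$ if $x_n \in I_+$. A \emph{solution} is a sequence of nonzero vectors $v_n \in \R^2$ with $v_{n+1} = M_n v_n$ for all $n \in \Z$.

The first returns of this orbit to the two intervals are as follows.
\begin{itemize}
\item On $I_-$, use the coordinate $\omega = x + 1$. The orbit makes $k = \lfloor \omega + \alpha \rfloor$ visits to $I_+$ and returns at $\{\omega + \alpha\}$. The product of the cocycle along this excursion is $B^k A$.
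\item On $I_+$, use the coordinate $\omega' = 1 - x/\alpha$. The orbit makes $k = \lfloor \omega' + 1/\alpha \rfloor$ visits to $I_-$ and returns at $\{\omega' + 1/\alpha\}$. The product is $A^k B$.
\end{itemize}
Since $U_s^k S_E = S_{E - ks}$, the pair $(S_E, U_\lambda)$ induces on $I_-$ the transfer matrices of $H_{\lambda,\alpha,\omega}$, and the pair $(U_{\pm\lambda}, S_E)$ induces on $I_+$ those of $H_{\pm\lambda,1/\alpha,\omega'}$. The return times are bounded. So in both cases the cocycle has a polynomially bounded solution if and only if $E$ is a generalized eigenvalue of the corresponding operator.

We write $\Sigma = \Sigma_{\lambda,\alpha}$ and denote the cocycle of $(S_E,U_\lambda)$ by $M_n(E)$. The orbit visits $I_-$ with frequency $1/(1+\alpha)$, so for every $\theta$,
\begin{equation}\label{e.rho}
\rho(E) := \lim_{n \to \infty} \frac1n \, M_{n-1}(E) \cdots M_0(E)(\theta) = \frac{\pi (1 - N(E))}{1 + \alpha}.
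\end{equation}
Finally, fix $r \in \Z_+$ so large that any $r$ consecutive points of the orbit include two visits to $I_-$, and also include a complete excursion from $I_+$ back to $I_+$ for each of the two values $k = \lfloor 1/\alpha \rfloor$ and $k = \lfloor 1/\alpha \rfloor + 1$.

\section{Generalized Eigenfunctions Produce Bounded Conjugacies}\label{s.conj}

For $\tau = (\varepsilon,k,l) \in \{\pm 1\} \times \Z^2$, denote the cocycle of the pair $(Z^k U_{\varepsilon\lambda}, Z^l S_{E})$ by $M_n^\tau(E)$. The purpose of this section is to prove the following statement.

\begin{prop}\label{p.conj}
There are a compact set $\mathcal{C} \subset \G$ and a finite set $\mathcal{T} \subset \{\pm 1\} \times \Z^2$ with the following property. For every $E \in \Sigma$ there exist $\tau = (\varepsilon,k,l) \in \mathcal{T}$, an energy $E' \in \Sigma_{\varepsilon\lambda,1/\alpha}$, and elements $g_n \in \mathcal{C}$ such that
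\begin{equation}\label{e.conj}
g_{n+1} M_n(E) = M_n^\tau(E') \, g_n \quad \text{for all } n \in \Z.
\end{equation}
\end{prop}

We begin with two lemmas. The first says that a bounded amount of shearing brings the trace of a matrix to $2$, provided that the shears are not all nearly parallel.

\begin{lemma}\label{l.shear}
Let $A \in \mathrm{SL}(2,\R)$ and $c > 0$. Suppose that $w_1, \ldots, w_q \in \R^2$ satisfy $\sum_j \langle u, w_j \rangle^2 \ge c$ for all unit vectors $u$. Then there is a real $t$ with
$$
\Tr (R_{t,w_1} \cdots R_{t,w_q} A) = 2, \qquad |t| \le 2(1 + \|A\|)/c.
$$
\end{lemma}

\begin{proof}
If $\Tr A = 2$, take $t = 0$. Otherwise $\det(1-A) = \Tr(1-A) \neq 0$, so $D = (1-A)^{-1}$ exists and has trace $1$. Hence $[Du,v] + [u,Dv] = [u,v]$, which shows that the real $q \times q$ matrix
$$
K_{jk} = \begin{cases} [w_j, D w_k] & j \le k, \\ [w_j, (D-1) w_k] & j \ge k \end{cases}
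$$
is symmetric. (The two formulas agree for $j = k$.)

We first bound $\|K\|$ from below. Let $m$ be the least index such that $\sum_{j \le m} \langle u,w_j \rangle^2 \ge c/2$ for all unit $u$. By minimality, $\sum_{j \ge m} \langle u,w_j \rangle^2 \ge c/2$ for some unit $u$. Thus the matrices $W_1 = (w_1, \ldots, w_m)$ and $W_2 = (w_m, \ldots, w_q)$ satisfy $|W_1^T y| \ge \sqrt{c/2} \, |y|$ for all $y$ and $\|W_2\| \ge \sqrt{c/2}$. The submatrix $(K_{jk})_{j \le m \le k}$ equals $W_1^T \Omega D W_2$, where $\Omega$ is the orthogonal matrix with $[u,v] = u^T \Omega v$. Since $|Dy| \ge |y|/(1 + \|A\|)$, we get
$$
\|K\| \ge \frac{c}{2(1 + \|A\|)}.
$$

As $K$ is symmetric, there are a real $t$ with $|t| = \|K\|^{-1}$ and a nonzero $\xi \in \R^q$ with $tK\xi = \xi$. Put
$$
y = \sum_{k=1}^q \xi_k w_k, \qquad u_j = Dy - \sum_{k \le j} \xi_k w_k \quad (0 \le j \le q).
$$
For $j \ge 1$ we have $[w_j,u_j] = (K\xi)_j$, and so $R_{t,w_j} u_j = u_j + \xi_j w_j = u_{j-1}$. Moreover, $u_q = u_0 - y = A u_0$. Therefore $R_{t,w_1} \cdots R_{t,w_q} A$ fixes $u_0$. If $u_0$ were zero, all the $u_j$ and hence all the $\xi_j = t[w_j,u_j]$ would be zero. So the product has the eigenvalue $1$, and its trace is $2$.
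\end{proof}

The second lemma verifies the hypothesis of the first for the vectors of a solution.

\begin{lemma}\label{l.spread}
There is $c > 0$ such that for every $E \in \Sigma$, every solution $(v_n)$ of $M_n(E)$, every $p \in \Z$, and every unit vector $u$,
$$
\sum_{p \le n < p + r, \; x_n \in I_+} \langle u, v_n \rangle^2 \ge c \sum_{p \le n < p + r} |v_n|^2 .
$$
\end{lemma}

\begin{proof}
Normalize $|v_p| = 1$. There are finitely many itineraries of length $r$, and for each of them both sums are continuous functions of $(E,u,v_p)$ on a compact set. It therefore suffices to show that the left side is never zero. If it were, then by the choice of $r$ the line $u^\perp$ would be invariant under both $S_E^k U_\lambda$ and $S_E^{k+1} U_\lambda$, where $k = \lfloor 1/\alpha \rfloor$. It would then be invariant under $S_E$ and $U_\lambda$. But the only invariant line of $U_\lambda$ is $\R e_1$, and $S_E e_1 = (E,1)^T$.
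\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.conj}]
Once $\mathcal{C}$ and $\mathcal{T}$ are given, the set of $E \in \Sigma$ for which the conclusion holds is closed, by a diagonal argument. By Theorem~\ref{t.schnol} we may thus assume that $M_n(E)$ has a polynomially bounded solution $(v_n)$. Write $A = S_E$ and $B = U_\lambda$. In this proof, ``bounded'' refers to bounds that depend only on $\lambda$ and $\alpha$.

\medskip
\noindent\emph{Step 1: Products of shears.} For $L \in r\Z_+$ let $\sigma_L = \sum_{-L \le n < L} |v_n|^2$. Define $w_L : I \to \R^2$ by $w_L(x_n) = v_n/\sqrt{\sigma_L}$ for $-L \le n < L$, and $w_L = 0$ elsewhere. For an interval $J = [a,b) \subset I$, set
$$
P_L(J) = \prod_{x \in J} R_{t_L, w_L(x)},
$$
with the factors ordered so that $x$ increases from left to right. By Lemma~\ref{l.spread}, summed over blocks of length $r$, the vectors $w_L(x)$, $x \in I_+$, satisfy the hypothesis of Lemma~\ref{l.shear}. We can therefore choose $t_L$ so that
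$$
\Tr (P_L(I_+) A) = 2, \qquad |t_L| \le t_* := \frac{2}{c} \Big( 1 + \max_{y \in \Sigma} \|S_y\| \Big).
$$
Since $\sum_x |w_L(x)|^2 = 1$, all these products and all their subproducts lie in $\G_{t_*}$.

Let $J \subset I_-$ and $M = A$, or $J \subset I_+$ and $M = B$. Then $T$ is increasing on $J$, and by \eqref{e.shear},
$$
P_L(TJ) = \prod_{x \in J} R_{t_L, w_L(Tx)}, \qquad M P_L(J) M^{-1} = \prod_{x \in J} R_{t_L, M w_L(x)}.
$$
The factors agree except possibly at $x = x_{-L-1}$ and $x = x_{L-1}$. As $\sigma_L$ grows at most polynomially, $\sigma_{L+r}/\sigma_L \to 1$ along some sequence $L \to \infty$. Along this sequence $|v_{-L-1}|^2 + |v_L|^2 = o(\sigma_L)$. Hence the exceptional factors tend to the identity, and so does $P_L(TJ)^{-1} M P_L(J) M^{-1}$.

By Tychonoff's theorem, this sequence of $\G_{t_*}$-valued functions $P_L$ has a cluster point $P$ in the topology of pointwise convergence. It satisfies
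\begin{align}
P[a,b) \, P[b,d) & = P[a,d) && \text{for } -1 \le a \le b \le d \le \alpha, \label{e.mult} \\
P(TJ) & = M P(J) M^{-1} && \text{for $J$ and $M$ as above}, \label{e.equiv} \\
\Tr (P(I_+) A) & = 2. \label{e.trace}
\end{align}

\medskip
\noindent\emph{Step 2: The new pair.} Put $P_\pm = P(I_\pm)$ and
$$
A' = P_+ A, \qquad B' = P_-^{-1} B, \qquad g(x) = \begin{cases} P[x,0)^{-1} & x \in I_-, \\ P[0,x) & x \in I_+. \end{cases}
$$
All these elements are bounded. By \eqref{e.mult}, $g(x) = P_+ P[x,\alpha)^{-1} = P_-^{-1} P[-1,x)$ for every $x \in I$. Now $T[x,0) = [Tx,\alpha)$ for $x \in I_-$, and $T[0,x) = [-1,Tx)$ for $x \in I_+$. So \eqref{e.equiv} gives
\begin{equation}\label{e.g}
\begin{aligned}
g(Tx) A & = P_+ A \, P[x,0)^{-1} = A' g(x) && (x \in I_-), \\
g(Tx) B & = P_-^{-1} B \, P[0,x) = B' g(x) && (x \in I_+).
\end{aligned}
\end{equation}
The interval $I$ consists of $I_-$ followed by $I_+$, and also of $TI_+$ followed by $TI_-$. Hence $P_- P_+ = B P_+ B^{-1} A P_- A^{-1}$, and the commutator is unchanged:
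\begin{equation}\label{e.comm}
A'^{-1} B'^{-1} A' B' = A^{-1} P_+^{-1} B^{-1} (P_- P_+) A P_-^{-1} B = A^{-1} B^{-1} A B.
\end{equation}

\medskip
\noindent\emph{Step 3: Normal form.} If a matrix in $\mathrm{SL}(2,\R)$ has lower left entry $\gamma$, then its commutator with $U_s$, in either order, has trace $2 + s^2\gamma^2$. In particular, the trace of \eqref{e.comm} is $2 + \lambda^2$.

We conjugate the matrices $A'$ and $B'$ simultaneously, three times. By \eqref{e.trace}, a rotation through an angle in $[0,\pi]$ brings $A'$ to the form $U_s$. The lower left entry $\gamma$ of the second matrix then satisfies $|s\gamma| = \lambda$. Both $s$ and $\gamma$ are bounded, so $1/\gamma$ is bounded too. Next, a bounded positive diagonal matrix makes $\gamma = \pm 1$, and hence $s = \varepsilon\lambda$ with $\varepsilon = \pm 1$. Finally, some $U_b$ with $b$ bounded makes the lower right entry of the second matrix zero and leaves the first unchanged. The second matrix is now $\pm S_{E'}$ with $E'$ bounded.

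Lifting these conjugations, we obtain a bounded $h \in \G$ and integers $k,l$ with
$$
h A' h^{-1} = Z^k U_{\varepsilon\lambda}, \qquad h B' h^{-1} = Z^l S_{E'}.
$$
Here $k$ and $l$ are bounded because all the other factors are. So $\tau = (\varepsilon,k,l)$ lies in a fixed finite set $\mathcal{T}$, the elements $g_n = h g(x_n)$ lie in a fixed compact set $\mathcal{C}$, and \eqref{e.g} becomes \eqref{e.conj}.

By \eqref{e.conj}, the vectors $g_n v_n$, taken with suitable signs, form a polynomially bounded solution for the pair $(U_{\varepsilon\lambda}, S_{E'})$. Theorem~\ref{t.schnol} now gives $E' \in \Sigma_{\varepsilon\lambda,1/\alpha}$.
\end{proof}

\section{Proof of the Main Theorems}\label{s.proof}

We still allow any irrational $\alpha > 0$.

\begin{prop}\label{p.lip}
The set $\Sigma = \Sigma_{\lambda,\alpha}$ is covered by finitely many Lipschitz images of $\Sigma_{\lambda,1/\alpha}$.
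\end{prop}

\begin{proof}
Group the cocycle into blocks $F_j(E) = M_{(j+1)r-1}(E) \cdots M_{jr}(E)$, and define $F_j^\tau(E)$ in the same way. As $j \in \Z$ and $\tau \in \mathcal{T}$ vary, only finitely many functions of $E$ occur.

By the chain rule, $\partial_E F_j(E)(\theta)$ is a sum with one term for each factor $S_E$. That term is a positive multiple of $-\sin^2 \varphi$, where $\varphi$ is the angle just after the factor is applied. There are at least two such factors, and two successive terms cannot both vanish, since $U_\lambda e_1 = e_1$ and $S_E e_1 \notin \R e_1$. Compactness now gives constants $c_1, C_1 > 0$ such that
\begin{equation}\label{e.deriv}
\partial_E F_j(E)(\theta) \le - c_1, \qquad \big| \partial_y \big( g^{-1} F_j^\tau(y) \, \tilde g \big)(\theta) \big| \le C_1
\end{equation}
for all $j$ and $\theta$, all $\tau \in \mathcal{T}$ and $g, \tilde g \in \mathcal{C}$, all $E$ in the convex hull of $\Sigma$, and all $y$ in the convex hull of $\Sigma_{\lambda,1/\alpha} \cup \Sigma_{-\lambda,1/\alpha}$.

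Let $\Sigma^\circ$ be the set of points of $\Sigma$ that are not isolated from the left. It omits only countably many points of $\Sigma$, so it is dense in $\Sigma$ by Theorem~\ref{t.ids}. For each $E \in \Sigma^\circ$, choose $\tau$, $E'$, and a conjugacy as in Proposition~\ref{p.conj}. We claim that if $E_1 < E_2$ in $\Sigma^\circ$ have the same $\tau$, then
\begin{equation}\label{e.lip}
E_2 - E_1 \le \frac{C_1}{c_1} \, \delta, \quad \text{where } \delta = |E_2' - E_1'|.
\end{equation}

Suppose not, so that $E_* = E_1 + C_1\delta/c_1$ lies in $[E_1,E_2)$. Let $(g_n)$ and $(\hat g_n)$ be the conjugacies chosen for $E_1$ and $E_2$, and put $h_j = g_{jr}^{-1} \hat g_{jr}$. By \eqref{e.conj} and \eqref{e.deriv}, we have, as functions on $\R$,
\begin{align*}
h_{j+1} F_j(E_2) h_j^{-1} & = g_{(j+1)r}^{-1} F_j^\tau(E_2') \, g_{jr} \\
& \ge g_{(j+1)r}^{-1} F_j^\tau(E_1') \, g_{jr} - C_1 \delta \\
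& = F_j(E_1) - C_1 \delta \ge F_j(E_*).
\end{align*}
These functions are increasing, so the inequalities can be composed:
$$
h_m F_{m-1}(E_2) \cdots F_0(E_2) h_0^{-1} \ge F_{m-1}(E_*) \cdots F_0(E_*).
$$
The $h_m$ stay in a compact set. Dividing by $mr$ and letting $m \to \infty$, we find $\rho(E_2) \ge \rho(E_*)$. But the interval $(E_*,E_2)$ meets $\Sigma$ because $E_2 \in \Sigma^\circ$, so Theorem~\ref{t.ids} and \eqref{e.rho} give $\rho(E_2) < \rho(E_*)$. This proves \eqref{e.lip}.

Thus, for each $\tau = (\varepsilon,k,l) \in \mathcal{T}$, the assignment $E' \mapsto E$ is a well-defined Lipschitz map on a subset of $\Sigma_{\varepsilon\lambda,1/\alpha} = \varepsilon \Sigma_{\lambda,1/\alpha}$. Extend it to a Lipschitz map $f_\tau : \R \to \R$. The compact set $\bigcup_{\tau \in \mathcal{T}} f_\tau(\varepsilon \Sigma_{\lambda,1/\alpha})$ contains $\Sigma^\circ$, and hence it contains $\Sigma$.
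\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cover}]
Apply Proposition~\ref{p.lip} to $\alpha$ and to $1/\alpha$, and note that $\Sigma_{\lambda,1/\alpha}$ is a translate of $\Sigma_{\lambda,G(\alpha)}$ by \eqref{e.sym}. Neither dimension increases under Lipschitz maps, and for both, the dimension of a finite union is the largest of the dimensions of its members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main2}]
By Theorem~\ref{t.cover} and ergodicity, it suffices to show that the dimensions are Borel functions of $\alpha \in (0,1) \setminus \Q$. For each $n$, the value $V_{\lambda,\alpha,0}(n) = \lambda (\lfloor (n+1)\alpha \rfloor - \lfloor n\alpha \rfloor)$ is locally constant on the irrationals. So $f(H_{\lambda,\alpha,0})$ is strongly continuous in $\alpha$ for every continuous $f$. Taking $f = \operatorname{dist}(\cdot,X)$, we see that $\{\alpha : \Sigma_{\lambda,\alpha} \subset X\}$ is relatively closed whenever $X \subset \R$ is closed.

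The following two quantities are infima over countably many conditions of this form, and are therefore Borel in $\alpha$: the least number $\nu_n(\alpha)$ of closed dyadic intervals of length $2^{-n}$ that cover $\Sigma_{\lambda,\alpha}$, and the infimum $\eta_s(\alpha)$ of $\sum_i |J_i|^s$ over finite covers of $\Sigma_{\lambda,\alpha}$ by closed intervals with rational endpoints. Since $\Sigma_{\lambda,\alpha}$ is compact,
\[
\dim_\mathrm{B}^+ \Sigma_{\lambda,\alpha} = \limsup_{n \to \infty} \frac{\log \nu_n(\alpha)}{n \log 2}, \qquad \dim_\mathrm{H} \Sigma_{\lambda,\alpha} = \inf \{ s \in \Q_{>0} : \eta_s(\alpha) = 0 \},
\]
and both are Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Apply Theorem~\ref{t.main2} to the Gauss measure $\frac{d\alpha}{(1+\alpha)\log 2}$, which is $G$-ergodic \cite{EW11} and has the same null sets as Lebesgue measure.
\end{proof}

\section{Two Open Problems}\label{s.open}

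Our argument compares dimensions without computing them. In particular, it does not extend the equality of the two dimensions proved in \cite{CQ25} to smaller couplings.

\begin{question}
Do the two almost sure values in Theorem~\ref{t.main} coincide when $0 < \lambda < 24$?
\end{question}

Damanik and Gorodetski conjecture in \cite[Section~6]{DG15} that $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ are $C^1$ diffeomorphic. The maps in Theorem~\ref{t.cover} are only shown to be Lipschitz, and we have not assembled them into a bijection. A first step would be to answer the following.

\begin{question}
Are $\Sigma_{\lambda,\alpha}$ and $\Sigma_{\lambda,G(\alpha)}$ bi-Lipschitz equivalent for all $\lambda > 0$ and $\alpha \in (0,1) \setminus \Q$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK15} A.\ Avila, R.\ Krikorian, Monotonic cocycles, \textit{Invent.\ Math.}\ \textbf{202} (2015), 271--331.

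\bibitem{AS83} J.\ Avron, B.\ Simon, Almost periodic Schr\"odinger operators II. The integrated density of states, \textit{Duke Math.\ J.}\ \textbf{50} (1983), 369--391.

\bibitem{BIST89} J.\ Bellissard, B.\ Iochum, E.\ Scoppola, D.\ Testard, Spectral properties of one-dimensional quasi-crystals, \textit{Commun.\ Math.\ Phys.}\ \textbf{125} (1989), 527--543.

\bibitem{CQ25} J.\ Cao, Y.\ Qu, Almost sure dimensional properties for the spectrum and the density of states of Sturmian Hamiltonians, \textit{Adv.\ Math.}\ \textbf{478} (2025), 110387.

\bibitem{DF22} D.\ Damanik, J.\ Fillman, \textit{One-Dimensional Ergodic Schr\"odinger Operators I. General Theory}, Graduate Studies in Mathematics \textbf{221}, American Mathematical Society, 2022.

\bibitem{DG15} D.\ Damanik, A.\ Gorodetski, Almost sure frequency independence of the dimension of the spectrum of Sturmian Hamiltonians, \textit{Commun.\ Math.\ Phys.}\ \textbf{337} (2015), 1241--1253.

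\bibitem{DS83} F.\ Delyon, B.\ Souillard, The rotation number for finite difference operators and its properties, \textit{Commun.\ Math.\ Phys.}\ \textbf{89} (1983), 415--426.

\bibitem{EW11} M.\ Einsiedler, T.\ Ward, \textit{Ergodic Theory with a View Towards Number Theory}, Graduate Texts in Mathematics \textbf{259}, Springer, 2011.

\bibitem{GM26} S.\ Ghazouani, F.\ Martin-Baillon, Spectrum of $\mathrm{SL}(2,\R)$-characters: the once-punctured torus case, arXiv:2603.25714.

\bibitem{G14} A.\ Girand, Dynamical Green functions and discrete Schr\"odinger operators with potentials generated by primitive invertible substitution, \textit{Nonlinearity} \textbf{27} (2014), 527--543.

\bibitem{Go86} W.\ Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, \textit{Invent.\ Math.}\ \textbf{85} (1986), 263--302.

\bibitem{Ke83} S.\ Kerckhoff, The Nielsen realization problem, \textit{Ann.\ of Math.}\ \textbf{117} (1983), 235--265.

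\bibitem{Ki08} W.\ Kirsch, An invitation to random Schr\"odinger operators, in \textit{Random Schr\"odinger Operators}, Panor.\ Synth\`eses \textbf{25}, Soc.\ Math.\ France, 2008, 1--119.

\bibitem{LQW14} Q.-H.\ Liu, Y.-H.\ Qu, Z.-Y.\ Wen, The fractal dimensions of the spectrum of Sturm Hamiltonian, \textit{Adv.\ Math.}\ \textbf{257} (2014), 285--336.

\bibitem{Lu24} A.\ Luna, On the spectrum of Sturmian Hamiltonians of bounded type in a small coupling regime, arXiv:2408.01637.

\bibitem{Me14} M.\ Mei, Spectra of discrete Schr\"odinger operators with primitive invertible substitution potentials, \textit{J.\ Math.\ Phys.}\ \textbf{55} (2014), 082701.

\bibitem{R97} L.\ Raymond, A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain, preprint.

\end{thebibliography}

\end{document}
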